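# Canonical quantization of the interacting Pais-Uhlenbeck oscillator beyond all orders: ghost decoupling and corrections to the covariant phase space approach

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the Pais-Uhlenbeck oscillator with a small acceleration-squared coupling $\lambda$ and an arbitrary confining polynomial potential $V$ of degree $2m$. We construct an effective Hamiltonian to all orders and prove that its truncation reproduces the Ostrogradsky quantum dynamics, for every self-adjoint extension. At low energy the error in the evolution, the energy levels and the unequal-time commutator is of order $\exp(-c\lambda^{-(m+1)/4m})$, and the ghost vacuum survives for exponentially long times. We then show that perturbative covariant phase space quantization gives the correct level spacings if and only if $V$ is quadratic. Otherwise its series diverges, and it misses a term $\frac14\sqrt\lambda\,V''$ that dominates all the corrections it retains. The corrected Hamiltonian is given explicitly through order $\lambda^2$.

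## 1 Introduction

A non-degenerate higher-derivative Lagrangian has a Hamiltonian that is unbounded below [1,2]. In effective theories one usually avoids the associated ghost by keeping only those solutions that are power series in the higher-derivative coupling [3,4]. Cheng, Ho and Yeh showed that these solutions carry a consistent classical Hamiltonian structure to all orders [5]. Andrzejewski et al. quantized this sector in an example and suspected that the series involved are at best asymptotic [6].

Recently, Wu and Zhao applied their covariant phase space (CPS) scheme [7] to the free Pais-Uhlenbeck (PU) oscillator [8]. They recovered the exact low-energy spectrum through $\mathcal O(\lambda^2)$ and the unequal-time commutator through $\mathcal O(\lambda)$. Their test relies on the exact solution, in which the ghost is decoupled from the start.

With interactions, much less is known about the quantum theory. Classically there are islands of stability [9,10]. Quantum stability has been proved in special models with an additional conserved quantity [11,12]. Metastability of more general models has been argued for in [13] and studied numerically in [14]. As stressed in [14], the usual justification of perturbation theory does not apply, because the unperturbed spectrum is generically dense.

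In this paper we carry out the comparison of [8] for every confining polynomial potential, with no assumption that the anharmonicity is weak. There are three main results.

1. An effective Hamiltonian that conserves the ghost number approximates the full quantum evolution with exponential accuracy (Theorem 1).
2. Its perturbation series gives the energy levels to all orders, and the commutator is reproduced for exponentially long times (Theorem 2).
3. The CPS construction is the restriction of this Hamiltonian's classical limit to zero ghost action. A quantum ghost has action at least $\hbar/2$, and the difference affects the level spacings exactly when $V$ is not quadratic (Theorem 3).

The method is averaging over a fast oscillator. Exponential estimates of this kind are known in classical mechanics [15–17]. Quantum counterparts exist in adiabatic theory [18], for semiclassical normal forms [19], and for lattice systems with bounded local interactions [20]. The zero-point term arises by the same mechanism as a Born-Oppenheimer potential. What we add is an estimate at fixed $\hbar$ for an unbounded coupling and an indefinite Hamiltonian that need not be essentially self-adjoint, together with its consequences for the CPS scheme.

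Sec. 2 defines the model, Sec. 3 treats the Ostrogradsky theory, and Sec. 4 compares it with the CPS construction. Sec. 5 concludes. The longer proofs and calculations are in Appendices A–E.

We set $\hbar=1$ unless stated otherwise. Positive constants $C,c$ may change from line to line. They depend only on $V$, and on the level labels $k,n$ when these are fixed.

## 2 Lagrangian

We consider

$$\mathcal L=\tfrac12\dot x^2-V(x)-\tfrac\lambda2\ddot x^2,\qquad \epsilon\equiv\sqrt\lambda\in(0,1],\tag{2.1}$$

where $V$ is a real polynomial of degree $2m\ge2$ with positive leading coefficient. The model of [8] is $V=\frac12\omega^2x^2$. The equation of motion (EOM) is

$$\lambda x^{(4)}+\ddot x+V'(x)=0.\tag{2.2}$$

At $\lambda=0$ the Hamiltonian is $h=\frac12p^2+V(q)$. It has simple eigenvalues $e_0<e_1<\cdots$ with Schwartz eigenfunctions $\varphi_k$, and its reduced resolvents preserve the Schwartz space. We write $\langle\cdot\rangle_k$ for expectation values in $\varphi_k$.

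## 3 Standard canonical quantization

### 3.1 Ostrogradsky's construction

The canonical variables are $X_1=x$, $X_2=\dot x$, $P_1=\dot x+\lambda x^{(3)}$ and $P_2=-\lambda\ddot x$. The Hamiltonian is

$$H=P_1X_2-\frac{P_2^2}{2\lambda}-\frac{X_2^2}{2}+V(X_1).$$

After the canonical transformation $q=X_1-P_2$, $p=P_1$, $y=P_2$, $\pi=P_1-X_2$, it reads

$$H=\tfrac12p^2+V(q+y)-\tfrac12\pi^2-\frac{y^2}{2\lambda},\qquad x=q+y.$$

### 3.2 Quantization

Introduce ghost ladder operators by $y=\sqrt{\epsilon/2}\,(b+b^\dagger)$ and $\pi=i(b^\dagger-b)/\sqrt{2\epsilon}$. Then

$$H=-\frac J\epsilon+G,\qquad J=b^\dagger b+\tfrac12,\qquad G=\tfrac12p^2+V(q+y).\tag{3.1}$$

On the Schwartz space of functions of $(q,y)$, $H$ is symmetric and has real coefficients, so it has self-adjoint extensions. We let $\hat H$ be any one of them.

### 3.3 Behavior as $\lambda\to0$

Decompose a polynomial operator as $f=\sum_lf^{[l]}$ with $[J,f^{[l]}]=lf^{[l]}$, and define

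$$\bar f=f^{[0]},\qquad \mathcal If=\sum_{l\ne0}f^{[l]}/l.$$

Following the idea of Deprit's transformation [21], we introduce a parameter $z$ and look for a formal unitary $U(z)$ with

$$U'=US,\qquad U^{-1}(-J+zG)U=-J+zZ,\qquad [J,Z]=0.$$

Put $B=U^{-1}GU$ and $\xi=U^{-1}xU$. Differentiating in $z$ gives

$$B'=[B,S],\qquad \xi'=[\xi,S],\qquad (zZ)'+[J,S]-z[Z,S]=B.\tag{3.2}$$

Expand $B=\sum z^jB_j$, and likewise for the other quantities. Starting from $B_0=G$ and $\xi_0=x$, Eq. (3.2) is solved by

$$\begin{aligned}B_j&=\frac1j\sum_{i+k=j-1}[B_i,S_k],&\xi_j&=\frac1j\sum_{i+k=j-1}[\xi_i,S_k],\\ Z_j&=\frac{\bar B_j}{j+1},&S_j&=\mathcal I\Big(B_j+\sum_{i+k=j-1}[Z_i,S_k]\Big).\end{aligned}\tag{3.3}$$

Here we used $\bar S_k=0$, which implies $\overline{[Z_i,S_k]}=0$. The $S_j$ are anti-Hermitian and the other coefficients are Hermitian. All have degree at most $2m(j+1)$.

The coefficients depend polynomially on the factor $\sqrt\epsilon$ in $y$. Each $Z_j$ is even in it, because $Z_j$ is invariant under $b\to-b$. When this factor is set to zero, $G$ commutes with $J$, so all $S_j$ and all $Z_{j\ge1}$ vanish. Setting $z=\epsilon$, we obtain the formal effective Hamiltonian of the $n$-th ghost level,

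$$K_n=-\frac{n+\frac12}\epsilon+\sum_{j\ge0}\epsilon^j\langle n|Z_j|n\rangle=-\frac{n+\frac12}{\epsilon}+h+\frac\epsilon2\big(n+\tfrac12\big)V''(q)+\mathcal O(\epsilon^2).\tag{3.4}$$

To compare it with $\hat H$, choose an energy scale $\Lambda\ge1/\epsilon$ and define

$$\nu=\Lambda^{\frac{m-1}{2m}},\qquad M=\Lambda/\nu,\qquad \eta=\epsilon\nu.$$

Thus $\nu$ is the scale of the slow frequency at energy $\Lambda$, and $\eta$ is its ratio to the ghost frequency. Note that $M\ge1/\eta$.

Let $a=(\nu q+ip)/\sqrt{2\nu}$ and $\mathcal N=a^\dagger a+b^\dagger b$. Let $\Pi_\gamma$ be the projector onto the space $\mathcal H_\gamma$ of states with $\mathcal N\le\gamma M$. The space $\mathcal H_1$ describes slow energies up to order $\Lambda$.

**Theorem 1.** *There are constants $\Gamma>1$ and $\kappa,\eta_0>0$, depending only on $V$, with the following property. Let $\eta\le\eta_0$, $r=\lfloor\kappa/\eta\rfloor$ and $\Pi=\Pi_\Gamma$, and define on $\mathcal H_\Gamma$*

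$$K=-\frac J\epsilon+\Pi\sum_{j\le r}\epsilon^jZ_j\,\Pi,\qquad \hat x=\Pi\sum_{j\le r}\epsilon^j\xi_j\,\Pi .$$

*There is a unitary $U$ on $\mathcal H_\Gamma$ such that, for every extension $\hat H$, every unit vector $\psi\in\mathcal H_1$ and all $t$,*

$$\|e^{-it\hat H}U\psi-Ue^{-itK}\psi\|\le C\Lambda|t|e^{-c/\eta},\qquad\|xU\psi-U\hat x\psi\|\le C\Lambda e^{-c/\eta}.\tag{3.5}$$

The proof is in Appendices A and B. Since $[K,J]=0$, the dressed ghost number is conserved to this accuracy. No non-resonance condition on $\lambda$ is needed. For $m\ge2$ the bound is informative up to $\Lambda\sim\lambda^{-m/(m-1)}$, apart from logarithms. At that scale the slow and ghost frequencies become comparable.

### 3.4 Energy spectrum and unequal-time commutator

Now take $\Lambda=1/\epsilon$, so that

$$\eta=1/M=\lambda^{(m+1)/4m}.$$

Let $E_{k,n}$ be the $k$-th eigenvalue of $K$ in ghost level $n$, counted upward from $k=0$. Let $\phi_{k,n}$ be its normalized eigenvector and put $\Psi_{k,n}=U\phi_{k,n}$. We define

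$$\chi_{k,n}(t)=\big\langle x\Psi_{k,n},\,e^{-it(\hat H-E_{k,n})}x\Psi_{k,n}\big\rangle-\text{c.c.}$$

For an exact eigenstate, this expression is the expectation value of $[x(t),x(0)]$. We use it because it requires no assumption on the domain of $x(t)$.

**Theorem 2.** *Fix $k,n$. As $\lambda\to0$, the following statements hold for every extension $\hat H$.*

*(a) We have $\|(\hat H-E_{k,n})\Psi_{k,n}\|\le Ce^{-c/\eta}$, and $\Psi_{k,n}\to\varphi_k\otimes|n\rangle$ up to a phase. The Rayleigh-Schrödinger series of $K_n$ is an asymptotic expansion of $E_{k,n}$ to all orders in $\epsilon$. In particular,*

$$E_{k,n}=-\frac{n+\frac12}{\sqrt\lambda}+e_k+\frac{\sqrt\lambda}2\big(n+\tfrac12\big)\langle V''\rangle_k+\mathcal O(\lambda).\tag{3.6}$$

*(b) With $\hat x(t)=e^{itK}\hat xe^{-itK}$,*

$$\big|\chi_{k,n}(t)-\langle\phi_{k,n},[\hat x(t),\hat x]\phi_{k,n}\rangle\big|\le C(1+|t|)e^{-c/\eta}.$$

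*(c) For any initial state in $\mathcal H_1$ with no ghost quanta, the probability of finding a ghost quantum is at most $C\eta$ for all $|t|\le e^{c/\eta}$.*

The proof is in App. C. Part (a) gives the levels a meaning even if the spectrum of $\hat H$ is dense or continuous. By Chebyshev's inequality, the spectral measure of $\varphi_k\otimes|n\rangle$ has weight $1-o(1)$ in an exponentially short interval around $E_{k,n}$. For a quartic potential, the time scale in (c) is $\exp(c\lambda^{-3/8})$.

## 4 Perturbative quantization with covariant phase space formalism

### 4.1 Perturbative solution

The solutions of Eq. (2.2) that are formal series in $\lambda$ form a space $\mathcal P$ with coordinates $(x,v)=(x(0),\dot x(0))$. They obey $\ddot x=F(x,\dot x)$, where $F=\sum\lambda^jF_j$ is determined order by order by

$$F+\lambda D^2F=-V'(x),\qquad D=v\partial_x+F\partial_v.\tag{4.1}$$

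For quadratic $V$ with $V''=\omega^2$, this series converges when $4\lambda\omega^2<1$. The quadratic case is exceptional.

**Proposition 1.** *If $m\ge2$, then for every rectangle $Q$ in the $(x,v)$ plane there is $c_Q>0$ such that $\sup_Q|F_j|\ge c_Q^{\,j}(2j)!$ for all $j\ge1$.*

The proof is in App. E. The perturbative solution space of an interacting model therefore cannot be obtained by summing a locally uniformly convergent series.

### 4.2 Symplectic form and Hamiltonian

The CPS symplectic form and Hamiltonian are the restrictions to $\mathcal P$ of $\Omega=\delta P_1\wedge\delta X_1+\delta P_2\wedge\delta X_2$ and $H$ [8, App. A].

Replace commutators by Poisson brackets in Eq. (3.3). This gives a formal canonical transformation $\Phi$ with

$$H\circ\Phi=-J/\epsilon+Z^{\rm cl}(q,p,J;\epsilon),$$

where $J$ is now the classical ghost action.

**Proposition 2.** *The map $\Phi$ takes the surface $J=0$ onto $\mathcal P$. In the resulting coordinates,*

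$$\Omega|_{\mathcal P}=\delta p\wedge\delta q,\qquad H|_{\mathcal P}=Z^{\rm cl}(q,p,0;\epsilon).$$

*With $\hbar$ restored, the Weyl symbol of $K_n$ is, at each order in $\epsilon$,*

$$\Big[-J/\epsilon+Z^{\rm cl}(q,p,J;\epsilon)\Big]_{J=\hbar(n+1/2)}+\mathcal O(\hbar^2).\tag{4.2}$$

*Proof.* The surface $b=b^*=0$ is invariant, and the motion on it is generated by $Z^{\rm cl}(q,p,0;\epsilon)=h+\mathcal O(\epsilon)$. On this surface $x\circ\Phi$ and all its time derivatives are series in non-negative powers of $\sqrt\epsilon$. Moreover $(x,\dot x)=(q,p)+\mathcal O(\sqrt\epsilon)$.

We can therefore express $\ddot x$ as a formal series in $\sqrt\epsilon$ with coefficients depending on $(x,\dot x)$. This series solves Eq. (4.1), whose solution is unique, so the image of the surface is $\mathcal P$. The two formulas follow because $\Phi$ is canonical.

Finally, Eq. (3.3) involves only the bracket $[\,,]/i\hbar$, whose Weyl symbol is the Poisson bracket up to $\mathcal O(\hbar^2)$. The Weyl quantization of a power of $J$ is the same power of the operator $J$, up to $\mathcal O(\hbar^2)$. This gives Eq. (4.2). ∎

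### 4.3 Quantization

The scheme of [8] expands in integer powers of $\lambda$. We accordingly call a *CPS quantization* any formal operator $h+\sum_{j\ge1}\lambda^jH_j$ with polynomial $H_j(q,p)$. This allows every operator ordering, and every choice of Darboux coordinates given by a series in $\lambda$ with polynomial coefficients.

**Theorem 3.** *Fix $n$. If $V$ is quadratic, Weyl quantization of $H|_{\mathcal P}$ reproduces all spacings $E_{k,n}-E_{0,n}$ to all orders. If $V$ is not quadratic, every CPS quantization fails at order $\sqrt\lambda$ for all sufficiently large fixed $k$.*

*Proof.* For $m=1$, all coefficients in Eq. (3.3) are at most quadratic, so their Weyl symbols obey the classical recursion exactly. Also $Z^{\rm cl}$ is the sum of a function of $(q,p)$ and a multiple of $J$. The first claim follows from Proposition 2 and Theorem 2(a).

For $m\ge2$, a CPS quantization gives the spacings $e_k-e_0+\mathcal O(\lambda)$. By Eq. (3.6), it is enough to show that $\langle V''\rangle_k\to\infty$.

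Shift $V$ so that $V\ge0$. The virial theorem $e_k=\langle V+\frac12qV'\rangle_k$ gives $\langle q^{2m}\rangle_k\ge ce_k$ for large $k$. The identity

$$h^2=\tfrac14p^4+pVp+V^2-\tfrac12V''$$

gives $\langle q^{4m}\rangle_k\le Ce_k^2$. Hölder's inequality states that

$$\langle q^{2m}\rangle_k^{m+1}\le\langle q^{2m-2}\rangle_k^m\,\langle q^{4m}\rangle_k .$$

Hence $\langle q^{2m-2}\rangle_k\ge ce_k^{(m-1)/m}\to\infty$. Since $V''\ge cq^{2m-2}-C$, the claim follows. ∎

For example, take $V=\frac12\omega^2x^2+gx^4$ and $n=0$. To first order in $g$, the lowest spacing receives the correction $3g\sqrt\lambda/\omega$. As $\lambda\to0$ at fixed $g$, this dominates the correction $\frac12\lambda\omega^3$ found in [8].

The correct Hamiltonian is $K_n$. Let $\mathcal V=e^{\epsilon\partial_q^2/4}V$. In App. D we show that, up to a formal unitary transformation of order $\epsilon^4$,

$$\begin{aligned}K_0={}&-\frac1{2\epsilon}+\frac{p^2}2+\mathcal V+\frac{\epsilon^2}2\mathcal V'^2+\frac{5\epsilon^3}{16}\mathcal V''^2\\&+\epsilon^4\Big[\frac12V'^2V''+\frac18(pV''+V''p)^2+\frac{13}{576}V'''^2\Big]+\mathcal O(\epsilon^5).\end{aligned}\tag{4.3}$$

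For $V=\frac12\omega^2x^2$, this is an oscillator of frequency $\omega(1+\frac12\lambda\omega^2+\frac78\lambda^2\omega^4)$, in agreement with [8]. The remaining constant $-\frac1{2\epsilon}+\frac14\epsilon\omega^2+\frac5{16}\epsilon^3\omega^4$ is the expansion of $-f_-/2$, where $f_-^2=(1+\sqrt{1-4\lambda\omega^2})/2\lambda$ gives the exact ghost frequency. In the free model the missing terms are thus a constant, which is why they do not show up in [8].

### 4.4 Unequal-time commutator

The slow part of the commutator in Theorem 2(b) comes from the part of $\hat x$ that preserves the ghost level. From $S_0=\sqrt{\epsilon/2}\,V'(q)(b^\dagger-b)+\mathcal O(\epsilon)$ and Eq. (3.3), this part has the formal expansion

$$\bar\xi=q+\lambda V'(q)+\mathcal O(\epsilon^3).$$

It must be evolved with $K_n$. For the free model this gives

$$-\frac{i}{f}(1+2\lambda\omega^2)\sin ft,\qquad f=\omega\big(1+\tfrac12\lambda\omega^2\big),$$

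whose expansion to first order in $\lambda$ is the result of [8]. For interacting models, the frequencies in the commutator contain the $\sqrt\lambda$ shifts of Eq. (3.6).

## 5 Conclusion and discussion

We have proved that the ghost of the interacting PU oscillator decouples with exponential accuracy, for every confining polynomial potential and every self-adjoint extension. The resulting low-energy theory differs from the CPS quantization of the same Lagrangian unless the potential is quadratic. The CPS construction sets the ghost action to zero, whereas the quantum theory sets it to $\hbar(n+\frac12)$, with further corrections of order $\hbar^2$.

Theorem 3 concerns the comparison at a fixed Lagrangian, which is the test proposed in [8]. If the couplings are instead fitted to low-energy data, the extra terms in Eq. (4.3) are matching corrections to those couplings.

We have not proved that the lifetime exponent is optimal, and we make no claim about infinite times. Field theories would need new estimates, since they contain modes of arbitrarily high frequency.

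## A Estimates of the coefficients

Let $R=\Lambda^{1/2m}$, $A_1=a/\sqrt M$ and $A_2=b/\sqrt M$. Then

$$q=\frac R{\sqrt2}(A_1+A_1^\dagger),\qquad p=i\sqrt{\frac\Lambda2}(A_1^\dagger-A_1),\qquad y=\frac{R\sqrt\eta}{\sqrt2}(A_2+A_2^\dagger).$$

For a polynomial $f$, let $|f|$ be the sum of the moduli of its normal-ordered coefficients in $A_i,A_i^\dagger$. For $\eta\le1$ we have

$$|G|\le g_0\Lambda,\qquad |G-h|\le C\sqrt\eta\,\Lambda,\qquad |x|\le3R,$$

where $g_0$ depends only on $V$. The maps $f\mapsto\bar f$ and $\mathcal I$ do not increase this norm.

Two monomials of degrees $d_1,d_2$ have at most $(d_1d_2)^s/s!$ Wick contractions of order $s$, each carrying a factor $M^{-s}$. The terms with $s=0$ cancel in a commutator, so

$$|[f_1,f_2]|\le\frac{2d_1d_2}Me^{d_1d_2/M}|f_1||f_2|.\tag{A.1}$$

**Lemma 1.** *Let $c_0=\ln2/(8m^2)$, $\beta=160m^2g_0$ and $T_j=g_0\Lambda(\beta\nu)^jj!$. For $j\le c_0M$,*

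$$|B_j|\le T_j,\qquad|Z_j|\le\frac{T_j}{j+1},\qquad|S_j|\le2T_j,$$

$$\sum_{i+k=j-1}|[Z_i,S_k]|\le T_j,\qquad\sum_{i+k=j-1}|[B_i,S_k]|\le jT_j.\tag{A.2}$$

*The bounds involving $B$ also hold for $\xi$, with $g_0\Lambda$ replaced by $3R$.*

*Proof.* The case $j=0$ is clear. Assume the bounds below order $j$. Let $i+k=j-1$ and $\mu=\min(i,k)$. For $d_1=2m(i+1)$ and $d_2=2m(k+1)$, the condition $j\le c_0M$ gives $e^{d_1d_2/M}\le2^{(\mu+1)/2}$.

Since $\Lambda/M=\nu$, Eq. (A.1) bounds both $|[Z_i,S_k]|$ and $|[B_i,S_k]|/j$ by

$$16m^2g_0^2\Lambda\nu\,(\beta\nu)^{j-1}\,i!\,(k+1)!\,2^{(\mu+1)/2}.$$

Now $i!(k+1)!\le2^{-\mu}j!$ and $\sum_{i+k=j-1}2^{(1-\mu)/2}<10$. This proves Eq. (A.2), and Eq. (3.3) then gives the other bounds. The argument for $\xi$ is the same as for $B$. ∎

The proof remains valid if $\sqrt\eta$ in $y$ is replaced by a complex variable in the unit disc. The vanishing and parity properties noted after Eq. (3.3), together with the Schwarz lemma, therefore give

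$$|S_j|\le2\sqrt\eta\,T_j\quad(j\ge0),\qquad|Z_j|\le\eta T_j\quad(j\ge1).\tag{A.3}$$

We next pass to operator norms. Write $f=\sum_lf_{(l)}$, where $f_{(l)}$ changes $\mathcal N$ by $l$, and set

$$\|f\|_*=\sum_le^{|l|}\|f_{(l)}\Pi\|.$$

A monomial of degree $d\le M$ has norm at most $(\Gamma+1)^{d/2}$ on $\mathcal H_\Gamma$. Hence, if $\deg f\le2m(j+1)\le M$,

$$\|f\|_*\le\tau^{j+1}|f|,\qquad\tau=e^{2m}(\Gamma+1)^m.$$

The constant $\Gamma$ is fixed in App. B.1 in terms of $V$ alone. We then choose

$$\kappa=\min\Big\{\frac{c_0}3,\ \frac1{16m},\ \frac1{3e\beta\tau}\Big\},$$

and finally take $\eta_0\le\kappa$ sufficiently small. Since $1\le r\le\kappa M$, Lemma 1 applies for $j\le2r+1$, and all degrees in this range are at most $M/2$. In the same range, successive terms of the sequence $\tau^j\epsilon^jT_j$ have ratio $\tau\beta\eta j\le1/e$.

From now on, $B,S,Z,\xi$ denote the sums over $j\le r$. For $0\le z\le\epsilon$ we obtain

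$$\|B\|_*,\|Z\|_*,\|\xi\|_*\le C\Lambda,\qquad\|S\|_*,\|Z-h\|_*\le C\sqrt\eta\,\Lambda,\qquad\|Z-Z_0\|_*\le C\eta^2\Lambda.\tag{A.4}$$

The terms of $Z$ with $j\ge j_0$ have total norm at most $C_{j_0}\Lambda\eta^{j_0}$.

The truncated sums satisfy Eq. (3.2) up to the residuals

$$\rho_B\equiv B'-[B,S]=-\sum z^{i+k}[B_i,S_k],$$

$$\rho_Z\equiv(zZ)'+[J,S]-z[Z,S]-B=-\sum z^{i+k+1}[Z_i,S_k].$$

Both sums run over $i,k\le r$ with $i+k\ge r$. Eq. (A.2) gives

$$\int_0^\epsilon\|\rho_B\|_*\,dz\le C\Lambda e^{-r},\qquad\|\rho_Z\|_*\le C\Lambda e^{-r}.\tag{A.5}$$

The first bound also holds for $\xi'-[\xi,S]$.

## B Proof of Theorem 1

We write $\tilde f=\Pi f\Pi$.

### B.1 The effective evolution stays away from the cutoff

In this subsection $z=\epsilon$. Let $\psi$ be a unit vector supported on $a^\dagger a\ge uM$. Then $\langle q^2\rangle\ge uR^2$ or $\langle p^2\rangle\ge u\Lambda$. Since $V\ge cq^{2m}-C$, Jensen's inequality gives

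$$\langle\psi,h\psi\rangle\ge c\min(u,u^m)\Lambda-C.\tag{B.1}$$

We also have $\|h\Pi_2\|\le C_1\Lambda$, with $C_1$ depending only on $V$. Choose $L\ge2$ so that the right side of Eq. (B.1) is at least $(C_1+4)\Lambda$ at $u=L-1$. Set $\Gamma=2L+2$.

The subspace $\mathcal W\subset\mathcal H_\Gamma$ on which $b^\dagger b\le M$ is invariant under $\tilde Z$ and contains $\mathcal H_1$. For small $\eta_0$, Eq. (A.4) gives $\|\tilde Z-\tilde h\|\le\Lambda$. On $\mathcal W$ we therefore have

$$\tilde Z\le(C_1+1)\Lambda\ \text{ where }\mathcal N\le2M,\qquad\tilde Z\ge(C_1+3)\Lambda\ \text{ where }\mathcal N>LM.\tag{B.2}$$

We now use the Combes-Thomas argument [22]. Let $\tilde Z\phi=\zeta\phi$ with $\|\phi\|=1$. Let $Q$ project onto a set of values of $\mathcal N$ on which $\pm(\tilde Z-\zeta)\ge\theta\Lambda$, for some $\theta>0$. Let $d(\mathcal N)$ be the distance to the complement of that set.

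For $0<\alpha\le1$,

$$\|e^{\alpha d}\tilde Ze^{-\alpha d}-\tilde Z\|\le\alpha\|Z\|_*\le C\alpha\Lambda.$$

Multiply the identity $Q(\tilde Z-\zeta)Q\phi=-Q\tilde Z(1-Q)\phi$ by $e^{\alpha d}$. For small $\alpha$, depending on $\theta$, the conjugated operator on the left has an inverse of norm at most $2/(\theta\Lambda)$. The right side has norm at most $C\Lambda$, because $d=0$ on the range of $1-Q$. Hence

$$\|e^{\alpha d}\phi\|\le C_\theta.\tag{B.3}$$

Apply this to a joint eigenbasis of $\tilde Z$ and $J$ in $\mathcal W$, using Eq. (B.2).

- If $\zeta\ge(C_1+2)\Lambda$, then $\|\Pi_1\phi\|\le Ce^{-\alpha M}$.
- If $\zeta<(C_1+2)\Lambda$, then $\|(1-\Pi_{2L})\phi\|\le Ce^{-\alpha M}$.

Since $\dim\mathcal W\le CM^2$, expansion in this basis gives, for all $t$,

$$\|(1-\Pi_{2L})e^{-itK}\Pi_1\|\le CM^2e^{-\alpha M}.\tag{B.4}$$

### B.2 The unitary transformation

Define $U(z)$ on $\mathcal H_\Gamma$ by $U'=U\tilde S$ and $U(0)=1$. The unitary of Theorem 1 is $U(\epsilon)$.

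The operator $W(z)=U(z)^{-1}U(\epsilon)$ solves $W'=-\tilde SW$ with $W(\epsilon)=1$. Since $\|e^{\mathcal N}\tilde Se^{-\mathcal N}\|\le C\Lambda$ and $\epsilon\Lambda=\eta M$, Grönwall's inequality gives $\|e^{\mathcal N}We^{-\mathcal N}\|\le e^{C\eta M}$. For a unit vector $\psi\in\mathcal H_{2L}$ and small $\eta_0$, it follows that

$$\|(1-\Pi_{\Gamma-1})W(z)\psi\|\le e^{C\eta M-M}\le e^{-M/2}.\tag{B.5}$$

Let $\varrho_B,\varrho_Z$ be the residuals formed with $\tilde B,\tilde S,\tilde Z$ in place of $B,S,Z$. All degrees are below $M$, so $\varrho_B-\tilde\rho_B$ and $\varrho_Z-\tilde\rho_Z$ vanish on $\mathcal H_{\Gamma-1}$. By Eq. (A.4), their norms are at most $C\Lambda^2$ and $C\epsilon\Lambda^2$ respectively.

Combining Eqs. (A.5) and (B.5), and using $r\le M/16$, we get

$$\int_0^\epsilon\|\varrho_BW\psi\|\,dz\le C\Lambda e^{-r},\qquad\|\varrho_ZW\psi\|\le C\Lambda e^{-r}.$$

We have the exact identities

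$$(U\tilde BU^{-1})'=U\varrho_BU^{-1},\qquad\big(U(-J+z\tilde Z)U^{-1}\big)'=U(\varrho_Z+\tilde B)U^{-1}.$$

Integrating the first gives, for all $z\le\epsilon$,

$$\big\|\big(U(z)\tilde B(z)U(z)^{-1}-\tilde G\big)U(\epsilon)\psi\big\|\le C\Lambda e^{-r}.$$

Integrating the second and dividing by $\epsilon$ then gives $\|(UK-\Pi HU)\psi\|\le C\Lambda e^{-r}$ at $z=\epsilon$. The remaining piece $(1-\Pi)HU\psi=(1-\Pi)GU\psi$ has norm at most $C\Lambda e^{-M/2}$, by Eq. (B.5) at $z=0$. Therefore

$$\|(HU-UK)\Pi_{2L}\|\le C\Lambda e^{-r}.\tag{B.6}$$

The same argument with $\xi$ in place of $B$ proves the second bound in Eq. (3.5).

On the whole of $\mathcal H_\Gamma$ we have the crude bound $\|HU-UK\|\le CM\Lambda$. This finite-dimensional space consists of Schwartz functions, on which every extension $\hat H$ equals $H$. Duhamel's formula with Eqs. (B.4) and (B.6) now gives, for unit $\psi\in\mathcal H_1$,

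$$\|e^{-it\hat H}U\psi-Ue^{-itK}\psi\|\le C\Lambda|t|\big(e^{-r}+M^3e^{-\alpha M}\big).$$

Since $M\ge1/\eta$, this proves Theorem 1. ∎

## C Proof of Theorem 2

Here $\Lambda=1/\epsilon$, so $\eta^2\Lambda=\nu/M=\epsilon^{1/m}$. Powers of $\epsilon$ can be absorbed into $e^{-c/\eta}$ by decreasing $c$.

**Eigenvalues.** Let $\zeta_0\le\zeta_1\le\cdots$ be the eigenvalues of $\tilde Z$ in ghost level $n$. By Eq. (A.4), in this level

$$\tilde Z=\Pi\Big(h+\sum_{i=1}^mc_{n,i}\,\epsilon^iV^{(2i)}(q)\Big)\Pi+\mathcal O(\epsilon^{1/m})$$

in operator norm, with numerical coefficients $c_{n,i}$. Each $V^{(2i)}$ is form-bounded by $h$. The min-max principle therefore gives $\liminf\zeta_k\ge e_k$.

Let $\varphi^{(s)}$ and $e^{(s)}$ be the Rayleigh-Schrödinger sums through order $\epsilon^s$ for the $k$-th level of $K_n+(n+\frac12)/\epsilon$. The coefficients of $\varphi^{(s)}$ are fixed Schwartz functions, so $\|(a^\dagger a)^N\varphi^{(s)}\|\le C_{N,s}\nu^N$ for every $N$. Because $\nu/M=\epsilon^{1/m}$, the vector $(1-\Pi)(\varphi^{(s)}\otimes|n\rangle)$ is smaller than every power of $\epsilon$. This remains true after any fixed polynomial operator is applied to it.

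For a large fixed $j_0$, the terms of $\tilde Z$ with $j\ge j_0$ have norm $\mathcal O(\Lambda\eta^{j_0})=\mathcal O(\epsilon^{s+1})$. The other terms are fixed polynomials. Hence

$$\|(\tilde Z-e^{(s)})\Pi(\varphi^{(s)}\otimes|n\rangle)\|=\mathcal O(\epsilon^{s+1}).$$

There is thus an eigenvalue near each $e_k$. Together with the lower bound, this implies $\zeta_k\to e_k$ for every $k$. So $\zeta_k$ is separated from its neighbors by a fixed gap, $\zeta_k=e^{(s)}+\mathcal O(\epsilon^{s+1})$, and $\phi_{k,n}\to\varphi_k\otimes|n\rangle$ up to a phase.

**Part (a).** In level $n$ and for small $\epsilon$, Eqs. (B.1) and (A.4) give $\tilde Z-\zeta_k\ge c\Lambda$ where $\mathcal N>M/4$. Eq. (B.3) yields

$$\|(1-\Pi_{1/2})\phi_{k,n}\|\le Ce^{-cM}.\tag{C.1}$$

Eq. (B.6) and the crude bound on $HU-UK$ now give the estimate on $(\hat H-E_{k,n})\Psi_{k,n}$. Also, by Eq. (A.4),

$$\|U-1\|\le C\epsilon\sqrt\eta\,\Lambda=C\sqrt\eta,\tag{C.2}$$

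which gives the convergence of $\Psi_{k,n}$.

**Part (b).** By Eqs. (C.1) and (3.5), $x\Psi_{k,n}$ differs from $U\hat x\Pi_{1/2}\phi_{k,n}$ by $\mathcal O(e^{-c/\eta})$. The vector $\hat x\Pi_{1/2}\phi_{k,n}$ lies in $\mathcal H_1$, since $\deg\xi\le M/2$, and has norm at most $C\Lambda$. Applying the first bound in Eq. (3.5) to it proves the claim.

**Part (c).** Eqs. (3.5) and (C.2) give

$$\|e^{-it\hat H}\psi-e^{-itK}\psi\|\le C\sqrt\eta+C\Lambda|t|e^{-c/\eta}.$$

The state $e^{-itK}\psi$ contains no ghost quanta. Squaring the bound and decreasing $c$ completes the proof. ∎

## D Calculation of the Hamiltonian

Normal ordering in $b$ gives $V(q+y)=\,:\!\mathcal V(q+y)\!:$. With $G_{kl}=\langle k|G|l\rangle$, we have

$$\langle0|Z_0|0\rangle=G_{00}=\tfrac12p^2+\mathcal V,\qquad w_l\equiv G_{l0}=\frac{(\epsilon/2)^{l/2}}{\sqrt{l!}}\mathcal V^{(l)}\quad(l\ge1).$$

**First order.** Since $Z_1=\frac12\overline{[G,S_0]}$,

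$$\langle0|Z_1|0\rangle=\sum_{l\ge1}\frac{w_l^2}l=\frac\epsilon2\mathcal V'^2+\frac{\epsilon^2}{16}\mathcal V''^2+\frac{\epsilon^3}{144}V'''^2+\mathcal O(\epsilon^4).$$

**Second order.** The identity $\overline{[G,\mathcal If]}=\overline{[f,S_0]}$ gives $Z_2=\frac16\overline{[[2G+Z_0,S_0],S_0]}$. Therefore

$$\langle0|Z_2|0\rangle=\sum_{k,l\ge1}\frac{w_k(G_{kl}-\delta_{kl}G_{00})w_l}{kl}+\sum_{l\ge1}\frac{w_l'^2}{2l^2}.$$

Inserting $G_{11}-G_{00}=\frac\epsilon2V''+\mathcal O(\epsilon^2)$ and $G_{12}=\sqrt\epsilon\,V'+\mathcal O(\epsilon^{3/2})$, we find

$$\langle0|Z_2|0\rangle=\frac\epsilon4\mathcal V''^2+\epsilon^2\Big(\frac12V'^2V''+\frac1{64}V'''^2\Big)+\mathcal O(\epsilon^3).$$

**Third order.** Only the term of order $\epsilon$ is needed. Put $w=\sqrt{\epsilon/2}\,V'$, $u=w(b+b^\dagger)$ and $\ell=[h,\cdot\,]$. The parts of $B_j$ and $S_j$ linear in $u$ are $(\mathcal I\ell)^ju$ and $(j+1)(\mathcal I\ell)^j\mathcal Iu$. Writing $\{\,,\}$ for the anticommutator, we obtain, up to $\mathcal O(\epsilon^2)$,

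$$\langle0|Z_3|0\rangle=\frac1{12}\sum_{i+k=2}(k+1)(-1)^i\{\ell^iw,\ell^kw\}=-(\ell w)^2+\frac13\ell\{w,\ell w\}.$$

The first term equals $\frac\epsilon8(pV''+V''p)^2$. The second is a commutator with $h$, and is removed from $K_0$ by a unitary transformation of order $\epsilon^4$.

Finally, $\epsilon^jZ_j=\mathcal O(\epsilon^5)$ for $j\ge4$. Adding the contributions gives Eq. (4.3).

## E Divergence of the perturbative solution

Assign weight $1$ to $x$ and weight $m$ to $v$. By induction in Eq. (4.1), $F_j$ has weight at most $2m-1+2j(m-1)$. Its part of this weight depends only on the leading term of $-V'$, which we write as $\gamma x^{2m-1}$.

Denote this part by $(-1)^jf_j$. Eq. (4.1) shows that $f_j$ is a polynomial in $\gamma,x,v$ with non-negative coefficients. It also shows that, coefficient by coefficient,

$$f_j\ge D_0^2f_{j-1}\ge D_0^{2j}(\gamma x^{2m-1}),\qquad D_0=v\partial_x+\gamma x^{2m-1}\partial_v.$$

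By rescaling time, a monomial $\gamma^sx^av^b$ in $f_j$ satisfies $2s+b=2j+2$. Thus $s$ is fixed by $b$, and no cancellation occurs when $\gamma$ is given its actual, negative value. The sum of the moduli of the coefficients of $F_j$ is therefore at least $f_j(|\gamma|,x,v)$ for any $0<x,v\le1$.

The equation $\ddot u=|\gamma|u^{2m-1}$ has the solution

$$u(t)=u_0(1-t/t_0)^{-1/(m-1)},\qquad t_0^{-1}=(m-1)\sqrt{|\gamma|/m}\;u_0^{m-1}.$$

Choose $u_0>0$ so small that $u(0),\dot u(0)\le1$. Then

$$f_j\big(|\gamma|,u(0),\dot u(0)\big)\ge u^{(2j+2)}(0)\ge\frac{u_0\,(2j+1)!}{(m-1)\,t_0^{2j+2}}.$$

For a polynomial of degree $d$ in two variables, expansion in Chebyshev polynomials bounds the sum of the moduli of its coefficients by $C_Q^{\,d+1}$ times its supremum on $Q$. Since $\deg F_j\le2m(j+1)$, Proposition 1 follows. ∎

## References

[1] A. Pais and G. E. Uhlenbeck, Phys. Rev. 79 (1950) 145.

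[2] R. P. Woodard, Scholarpedia 10 (2015) 32243.

[3] X. Jaén, J. Llosa and A. Molina, Phys. Rev. D 34 (1986) 2302.

[4] D. A. Eliezer and R. P. Woodard, Nucl. Phys. B 325 (1989) 389.

[5] T.-C. Cheng, P.-M. Ho and M.-C. Yeh, *Perturbative approach to higher derivative and nonlocal theories*, hep-th/0111160.

[6] K. Andrzejewski, K. Bolonek, J. Gonera and P. Maślanka, *Canonical formalism and quantization of perturbative sector of higher-derivative theories*, quant-ph/0701228.

[7] J.-q. Wu and J. Zhao, *Canonical quantization for effective theories with perturbations altering degrees of freedom: a covariant phase space approach*, arXiv:2606.24442.

[8] J.-q. Wu and J. Zhao, *Canonical quantization of the Pais-Uhlenbeck oscillator with a higher-derivative perturbation: a covariant phase space approach*, arXiv:2608.00108.

[9] E. Pagani, G. Tecchiolli and S. Zerbini, Lett. Math. Phys. 14 (1987) 311.

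[10] A. Smilga, *Higher derivatives and ghosts through three centuries*, arXiv:2611.34097.

[11] C. Deffayet, A. Fathe Jalali, A. Held, S. Mukohyama and A. Vikman, *Unitary time evolution and vacuum for a quantum stable ghost*, arXiv:2604.21823.

[12] C. Ewasiuk and S. Profumo, *Ghost degrees of freedom without quantum runaway: exact moment bounds from an operator conservation law*, arXiv:2604.21348.

[13] C. Gross, A. Strumia, D. Teresi and M. Zirilli, *Is negative kinetic energy meta-stable?*, arXiv:2007.05541.

[14] A. Maiezza and F. Nesti, *Can we make sense out of negative kinetic energy?*, arXiv:2610.10040.

[15] A. I. Neishtadt, J. Appl. Math. Mech. 48 (1984) 133.

[16] G. Benettin, L. Galgani and A. Giorgilli, Commun. Math. Phys. 113 (1987) 87; 121 (1989) 557.

[17] D. Bambusi, A. Giorgilli, S. Paleari and T. Penati, *Normal form and energy conservation of high frequency subsystems without nonresonance conditions*, arXiv:1402.0076.

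[18] G. Panati, H. Spohn and S. Teufel, *Space-adiabatic perturbation theory*, math-ph/0201055.

[19] D. Bambusi, S. Graffi and T. Paul, Commun. Math. Phys. 207 (1999) 173.

[20] D. Abanin, W. De Roeck, W. W. Ho and F. Huveneers, Commun. Math. Phys. 354 (2017) 809.

[21] A. Deprit, Celest. Mech. 1 (1969) 12.

[22] J.-M. Combes and L. Thomas, Commun. Math. Phys. 34 (1973) 251.
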